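\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\M{\mathcal{M}}
\def\K{\mathcal{K}}
\def\EE{\mathcal{E}}
\def\Sym{\operatorname{Sym}}
\def\sh{\mathbin{\sqcup\!\sqcup}}

\begin{document}
\title{Weak approximation of stochastic differential equations by splitting:
higher orders and their cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ninomiya--Victoir algorithm attains weak order $2$ for an equation with $d$ noises by composing $d+2$ flows of its vector fields per step. We study algorithms of the same kind, with positive weights and forward drift, at every order. A number of flows linear in $d$ suffices exactly for the orders up to $4$. Order $5$ costs $d\log d$ flows on average, up to constants. Every order can be reached with $O(d^{5/4})$ flows, and no smaller exponent works for all orders. For order $3$ we give an explicit algorithm with $4d+1$ flows. No commutativity is assumed.

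\medskip\noindent
\emph{2020 Mathematics Subject Classification.} 65C30, 60H35, 60L10.\\
\emph{Keywords.} Weak approximation, splitting, cubature on Wiener space, order barrier.
\end{abstract}

\section{Introduction}
\subsection{The Problem and its Background}
Let $Y$ solve the Stratonovich equation
\begin{equation}\label{sde}
dY(t,x)=V_0(Y(t,x))\,dt+\sum_{i=1}^dV_i(Y(t,x))\circ dB^i_t,\qquad Y(0,x)=x.
\end{equation}
The vector fields $V_i$ and the test function $f$ are smooth and bounded, with bounded derivatives. Ninomiya and Victoir \cite{NV} approximate $E[f(Y(1,x))]$ in $n$ steps with error $O(n^{-2})$. Their algorithm is a Markov chain, uses only the flows of $V_0,\dots,V_d$, never runs the drift backwards, and has cost linear in $d$. We ask how far the order can be raised while these features are kept.

A \emph{splitting} is a finite sequence $\gamma=((i_1,a_1),\dots,(i_r,a_r))$, with $i_j\in\{0,\dots,d\}$ and $a_j\in\R$, in which the $a_j$ with $i_j=0$ are nonnegative and add up to $1$. Its \emph{cost} is $|\gamma|=r$. A step of size $h$ is the map
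\[
x\longmapsto\exp(h_{i_r}a_rV_{i_r})\cdots\exp(h_{i_1}a_1V_{i_1})\,x,
\qquad h_0=h,\quad h_i=\sqrt h\ \ (i\ge1),
\]
where $\exp(V)$ is the time-one flow of $V$. An algorithm draws an independent copy of a random splitting $\Gamma$ at each step.

\subsection{Notation}
The \emph{weight} $\|w\|$ of a word in the letters $0,\dots,d$ is its length plus its number of zeros. We identify words with monomials in noncommuting variables $e_0,\dots,e_d$, and $\delta_\lambda$ multiplies $w$ by $\lambda^{\|w\|}$. The signature of a splitting is
\[
S(\gamma)=e^{a_1e_{i_1}}\cdots e^{a_re_{i_r}}=\sum_wS_w(\gamma)\,w.
\]
The series $S(B)$ of iterated Stratonovich integrals of $(t,B_t)$ on $[0,1]$ has expectation $e^L$, where $L=e_0+\frac12\sum_{i\ge1} e_i^2$ \cite{LV}.

For a linear combination $P=\sum c_ww$, put $P(\gamma)=\sum c_wS_w(\gamma)$, define $P(B)$ likewise, and let $\|P\|_2=E[P(B)^2]^{1/2}$. Products of these functions are given by the shuffle product $\sh$, under which weights add. The constants $c,C>0$ may change from line to line and do not depend on $d$.

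A random splitting $\Gamma$ has \emph{order $p$} if
\begin{equation}\label{order}
E[S_w(\Gamma)]=E[S_w(B)]\qquad\text{whenever }\|w\|\le2p+1.
\end{equation}
These are the usual conditions \cite{Kus,LV}. Suppose that they hold, that $|\Gamma|$ is bounded, and that the $a_j$ have moments of all orders. Then Taylor's formula gives a local weak error $O(h^{p+1})$, and the result $Y^{(n)}$ of $n$ steps of size $1/n$ satisfies
\begin{equation}\label{error}
\bigl|E[f(Y^{(n)})]-E[f(Y(1,x))]\bigr|\le C_f\,n^{-p},
\end{equation}
with $C_f$ depending on $f$ and on the equation.

Conversely, \eqref{order} is necessary if this rate is to hold for all linear equations and linear $f$. Indeed, let $R$ be the lowest nonzero term of $E[S(\Gamma)]-e^L$, of weight $q$. For the linear equation solved by the truncated signature, the error in weight $q$ is exactly $n^{1-q/2}R$.

\subsection{Known Methods}
\subsubsection{Order 2}
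Besides \cite{NV}, there is the method of \cite{NN}, which uses two flows of random linear combinations of the $V_i$. For compositions of exact solutions of split equations over fixed forward time intervals, weak order $2$ is a barrier \cite{AS}. Under a commutativity condition, Alfonsi \cite{Alf} reaches order $3$.

\subsubsection{Higher order}
Formulae of every order with positive weights exist by the theory of Kusuoka \cite{Kus} and Lyons and Victoir \cite{LV}. Formulae of order $3$ in terms of Lie polynomials were constructed by Shinozaki \cite{Shi}, and explicitly for all $d$ by Ferrucci, Herschell, Litterer and Lyons \cite{FHLL}. Hayakawa and Tanaka \cite{HT} and Koepernik, Coxon and Foster \cite{KCF} obtain piecewise linear formulae of arbitrary order by reweighting a family of paths.

These works are concerned mainly with the number of paths. We know of no earlier determination of the growth in $d$ of the work along one path beyond order $2$. Hayakawa, Lyons and Oberhauser \cite[\S4.2]{HLO} conjectured that the number of linear pieces can be taken independent of $d$.

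\subsection{A remark on extrapolation}
With signed weights, every order can be reached at a cost linear in $d$, by extrapolation \cite{OTV} or by random grids \cite{AB}. These methods give a signed combination of expectations rather than the law of one Markov chain, and the lower bounds below do not apply to them.

\section{Presentation of the Results}
Let $\N_p(d)$ be the infimum of $E|\Gamma|$ over the random splittings of order $p$. The main theorem of \cite{NV} says that $\N_2(d)\le d+2$.

\begin{theorem}\label{main}
For every $p\ge2$ there are $c,C>0$ such that the following holds for all $d\ge2$.
\begin{enumerate}
\item[(a)] If $p\le4$, then $d/3\le\N_p(d)\le Cd$.
\item[(b)] If $p=5$, then $c\,d\log d\le\N_p(d)\le Cd\log d$.
\item[(c)] If $p\ge6$ and $m=\lfloor(p-2)/4\rfloor$, then
\[
c\,d^{\,\frac54-\frac1{16m+4}}\le\N_p(d)\le Cd^{\,\frac54}.
\]
\end{enumerate}
The upper bounds are attained by algorithms satisfying \eqref{error}. In (a) and (c) they hold for every realisation of $|\Gamma|$.
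\end{theorem}

Thus $4$ is the highest order available at linear cost, and $5/4$ is the least exponent valid for all orders. For order $3$ the algorithm is elementary.

\begin{theorem}\label{three}
Let $(U_i,Z_i,Z_i')$, $1\le i\le d$, be independent copies of $(U,Z,Z')$. Here $U$ is uniform on $[0,1]$ and independent of $(Z,Z')$, $Z$ is standard normal, and $Z'\in\{0,\pm\sqrt3\}$ satisfies
\[
P(Z'=\sqrt3\mid Z)=P(Z'=-\sqrt3\mid Z)=\frac{e^{-Z^2}}{2\sqrt3}.
\]
In a step of size $h$, follow $V_0$ for time $h$, interrupting it to apply
\[
\exp\Bigl(\sqrt h\,\frac{Z_i+Z_i'}2V_i\Bigr)\ \text{at time }\frac{hU_i}2,
\qquad
\exp\Bigl(\sqrt h\,\frac{Z_i-Z_i'}2V_i\Bigr)\ \text{at time }\frac{h(1+U_i)}2,
\]
for $i=1,\dots,d$. This algorithm uses $4d+1$ flows per step and has order $3$.
\end{theorem}

All our constructions let each noise act at its own random times. A process with finitely many jumps can then have exactly the Brownian covariance, so errors come only from letters occurring at least four times in a word. Its fourth moments cannot be Brownian on all short intervals, as Kolmogorov's continuity criterion suggests, and this is the source of the lower bounds.

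\begin{remark}
For a fixed $p\ge6$ the exact exponent remains open; for $p=6$ it lies between $6/5$ and $5/4$. The lower bounds use the requirement that the drift run forwards. Beyond order $3$ the proofs are existence proofs, and we do not estimate their constants.
\end{remark}

\begin{remark}
The Eulerian idempotent, used in Section~\ref{s4}, was applied to cubature in \cite{FHLL}. In Section~\ref{sany} we use the reweighting idea of \cite{HT,KCF}, and the use of hypercontractivity to control a convex hull follows \cite{HLO}.
\end{remark}

\section{Random Step Functions}
\subsection{Moment measures}
A \emph{step process} is a process $X_t=\sum_{j=1}^J\xi_j1_{\{\tau_j\le t\}}$ on $[0,1]$, where $J$ is deterministic, the $\xi_j$ have moments of all orders, and the $\tau_j$ have densities. Take $d$ independent copies and sort their jumps by time. Replace a jump $\xi$ of the $i$th copy by $(i,\xi)$ and a gap of length $a$ by $(0,a)$. This gives a splitting $\Gamma(X)$ of cost at most $2dJ+1$.

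Let $\M_l$ be the Banach space, with the total variation norm, of symmetric signed measures on $[0,1]^l$ whose absolute value has marginals without atoms. The \emph{moment measures} of $X$ are $\mu_l=E[dX^{\otimes l}]\in\M_l$, with $\mu_0=1$. Their Brownian counterpart $\omega_l$ is the sum, over pairings of $\{1,\dots,l\}$, of the law under which paired coordinates are equal and the pairs are independent and uniform.

Let $\theta(t_1,\dots,t_l)$ be the probability that sorting the $t_j$, with ties broken uniformly at random, leaves them in their given order. For $w=i_1\cdots i_l$ and sequences of measures $\mu^1,\dots,\mu^d$, define $\langle w;\mu^1,\dots,\mu^d\rangle$ as the integral of $\theta$ in which
\begin{itemize}
\item the variables $t_j$ with $i_j=a\ge1$ carry the member of $\mu^a$ of the appropriate order;
\item the variables with $i_j=0$ carry Lebesgue measure.
\end{itemize}
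We often display only the measures that are used. The bracket is multilinear and bounded by the product of their norms. Variables belonging to different letters almost never coincide, and this gives three facts.

\begin{enumerate}
\item[(F1)] $E[S_w(\Gamma(X))]=\langle w;\mu,\dots,\mu\rangle$.
\item[(F2)] If all runs of the letter $a\ge1$ in $w$ have even length, let $\EE_aw$ be obtained by replacing each run $a^{2j}$ by $2^{-j}$ times $j$ zeros. Otherwise put $\EE_aw=0$. Putting $\omega$ in place $a$ of the bracket amounts to replacing $w$ by $\EE_aw$. Indeed, paired variables must be adjacent in $w$, and then act as one Lebesgue variable with a factor $1/2$.
\item[(F3)] If $u$ and $v$ share no nonzero letter, the bracket of $u\sh v$ is the product of the brackets of $u$ and $v$.
\end{enumerate}

Call $X$ \emph{admissible} if its law is symmetric and $\mu_2=\omega_2$. Then $\Delta_l=\mu_l-\omega_l$ vanishes unless $l$ is even and at least $4$.

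For $A\subset\{1,\dots,d\}$, let $\Phi_A$ be the series whose coefficients are the brackets with $\mu$ in the places of $A$ and $\omega$ elsewhere. Define $D_A$ in the same way with $\Delta$ instead of $\mu$. Then
\begin{equation}\label{dec}
\Phi_A=\sum_{A'\subset A}D_{A'},\qquad D_\emptyset=e^L,\qquad E[S(\Gamma(X))]=\sum_AD_A.
\end{equation}
A word can occur in $D_A$ only if its weight is even and it contains each letter of $A$ at least four times.

\subsection{The linear conditions}
For $l\in\{4,6,8,10\}$ and $\kappa\in\M_l$, let $\Lambda_l\kappa$ be the vector of the $\langle w;\kappa\rangle$, where $w$ runs over the words in $0,1$ with $l$ ones and weight at most $10$. By (F2), if $\Lambda_l\Delta_l=0$ for these four values of $l$, then each $D_{\{a\}}$ vanishes up to weight $11$.

Integrating out the zeros shows that each component of $\Lambda_l\kappa$ is the integral against $\kappa$ of a polynomial of degree at most $3$ in the order statistics $t_{(1)}\le\dots\le t_{(l)}$.

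For bounded measurable $\phi_r$, the \emph{product kernel} $\Sym(\phi_1,\dots,\phi_l)$ is the measure with density $\sum_\sigma\prod_r\phi_{\sigma(r)}(t_r)$, the sum being over permutations. A \emph{kernel} is a finite linear combination of these. A measure \emph{lives on} an interval $I$ if it is supported in $I^l$. A polynomial vanishing on an open set is zero, so by duality
\begin{equation}\label{onto}
\Lambda_l\{\text{kernels living on }I\}=\Lambda_l\M_l\qquad\text{for every interval }I.
\end{equation}

If $\kappa$ lives on a short interval, let $\kappa_{-2},\dots,\kappa_2$ be equally spaced translates of $\kappa=\kappa_0$ living on disjoint intervals, and put
\[
\nabla\kappa=\sum_{i=-2}^2x_i\kappa_i,\qquad(x_i)=(1,-4,6,-4,1).
\]
Fourth differences annihilate cubics, so $\Lambda_l\nabla\kappa=0$.

\subsection{Prescribing moment measures}
\begin{lemma}\label{real}
Let $J$ be a multiple of $120$, and let $X_t=J^{-1/2}\sum_{i\le J}\xi_i1_{\{\tau_i\le t\}}$, with independent standard normal $\xi_i$ and uniform $\tau_i$. Then $X$ is admissible, $\|\Delta_l\|\le C_l/J$, and
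\[
\Delta_4=(3\iota-\omega_4)/J,
\]
where $\iota$ is the law of $(\tau_1,\tau_1,\tau_1,\tau_1)$.

For each product kernel $\psi=\Sym(\phi_1,\dots,\phi_k)$ with $k\in\{4,6,8,10\}$, there is a random variable $g_\psi$, even in $\xi$ and bounded in terms of $\max_r\|\phi_r\|_\infty$ alone, such that
\[
E[g_\psi\,dX^{\otimes l}]=0\quad(l<k),\qquad E[g_\psi\,dX^{\otimes k}]=\psi,
\]
and $\|E[g_\psi\,dX^{\otimes l}]\|\le C_l\|g_\psi\|_\infty$ for all $l$.
\end{lemma}

\begin{proof}
Expand $dX^{\otimes l}$ over tuples of indices. The tuples in which each index present occurs exactly twice contribute $(1+O(1/J))\omega_l$. The others with nonzero expectation have fewer than $l/2$ distinct indices and contribute $O(1/J)$. For $l=2,4$ the count gives the stated identities.

Divide the indices into $k$ equal groups $G_r$, and put
\[
W_r=kJ^{-1/2}\sum_{i\in G_r}\phi_r(\tau_i)\xi_i,\qquad
v_r=\operatorname{Var}(W_r\mid\tau),\qquad
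g_\psi=\prod_{r=1}^ke^{v_r/2}\sin W_r.
\]
We have $v_r\le k\|\phi_r\|_\infty^2$. Given $\tau$, the factors are independent and odd, so a monomial in $\xi$ contributes only if it meets every group. For $i\in G_r$, Gaussian integration by parts gives
\[
E[\xi_ie^{v_r/2}\sin W_r\mid\tau]=kJ^{-1/2}\phi_r(\tau_i).
\]
This proves the identities for $l\le k$.

Finally, $\mu_{2l}$ is a positive measure of mass $E[X_1^{2l}]=(2l-1)!!$. Hence $E[(\int F\,dX^{\otimes l})^2]\le(2l-1)!!$ whenever $|F|\le1$, which gives the norm bound.
\end{proof}

Under a probability density $1+\sum_jc_jg_{\psi_j}$, the process $X$ remains admissible. We can therefore add to $\mu_k$ any small element of a fixed finite-dimensional space of kernels. The lower moment measures do not change, and the higher ones change by a proportional amount. All these bounds are uniform in $J$.

\section{Construction of the Algorithms}
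\subsection{Order 4}\label{s4}
Let $\mathcal W_k$ be the set of words made of four copies of each of the letters $1,\dots,k$. For $\kappa\in\M_4$ put
\[
Q_k(\kappa)=\sum_{w\in\mathcal W_k}\langle w;\kappa,\dots,\kappa\rangle\,w.
\]

\begin{proposition}\label{cell}
For every $K$ there is an admissible step process with $\Lambda_l\Delta_l=0$ for $l=4,6,8,10$, and $Q_k(\Delta_4)=0$ for $k\le K$.
\end{proposition}

Take $K=2$. Every $D_A$ with $A\ne\emptyset$ then vanishes up to weight $9$. By \eqref{dec}, $\Gamma(X)$ has order $4$. Since $X$ does not depend on $d$, this proves the upper bound in Theorem~\ref{main}(a).

\begin{proof}
The condition on $Q_1$ is part of the condition on $\Lambda_4$. We construct a regular solution of the remaining equations among kernels, and then perturb it.

\emph{Step 1: the range of $Q_k$.} The Eulerian idempotent $\pi$ \cite[\S3.2]{Reu} sends a nonempty word to a Lie polynomial with the same letters, counted with multiplicity. It commutes with substitutions of letters and satisfies
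\begin{equation}\label{euler}
\sum_ww\otimes w=\sum_{r\ge0}\frac1{r!}\sum_{u_1,\dots,u_r}(u_1\sh\cdots\sh u_r)\otimes\pi(u_1)\cdots\pi(u_r).
\end{equation}
Consider tuples $\mathbf u=(u_1,\dots,u_r)$ of nonempty words whose concatenation is in $\mathcal W_k$. Call $\mathbf u$ \emph{connected} if it cannot be divided into two nonempty subfamilies with no letter in common. Let $G(\mathbf u)$ be the sum of the images of
\[
\frac1{r!}\sum_\sigma\pi(u_{\sigma(1)})\cdots\pi(u_{\sigma(r)})
\]
under all permutations of the letters $1,\dots,k$. Let $\mathcal U_k$ be the span of the $G(\mathbf u)$ with $\mathbf u$ connected. We claim that
\begin{equation}\label{range}
Q_1(\kappa)=\dots=Q_{k-1}(\kappa)=0\quad\Longrightarrow\quad Q_k(\kappa)\in\mathcal U_k.
\end{equation}
To see this, apply the bracket to the left factor of the part of \eqref{euler} indexed by $\mathcal W_k$. By (F3), disconnected tuples contribute zero. The claim follows because $\sh$ is commutative and $Q_k(\kappa)$ is invariant under permutations of the letters.

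\emph{Step 2: producing one $G(\mathbf u)$.} Let $\mathbf u$ be connected, with $2\le k\le K$. Replace the four occurrences of each letter $j$ by new letters $(j,1),\dots,(j,4)$, obtaining words $\tilde u_1,\dots,\tilde u_r$.

By Chow's theorem \cite[Theorem 7.28]{FV}, the exponential of any Lie polynomial is, up to any given length, the signature of a piecewise linear path. Choose such a path $\phi$ in $\R^{4k}$, parametrised on a prescribed interval, whose signature is $\exp(\sum_v\pi(\tilde u_v))$ up to length $4K$. Put
\[
\psi_j=\Sym(\dot\phi_{j,1},\dots,\dot\phi_{j,4}).
\]

Let $w\in\mathcal W_l$ with $l\le K$, and let $s:\{1,\dots,l\}\to\{1,\dots,k\}$. Then $\langle w;\psi_{s(1)},\dots,\psi_{s(l)}\rangle$ is a sum of signature coefficients of $\phi$. The sum is over the words obtained by replacing the four copies of each letter $a$ by $(s(a),1),\dots,(s(a),4)$ in any order.

A word with nonzero coefficient contains all the letters of any one $\tilde u_v$ equally often. The letter $(j,i)$ occurs $|s^{-1}(j)|$ times, so connectedness forces $|s^{-1}(j)|$ to be independent of $j$. Hence $Q_l(\sum c_j\psi_j)$ vanishes unless $k$ divides $l$, and in that case it is $(c_1\cdots c_k)^{l/k}$ times a fixed vector. For $l=k$ only bijections $s$ and the multilinear part of the exponential contribute, and
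\[
Q_k\Bigl(\sum c_j\psi_j\Bigr)=c_1\cdots c_k\,G(\mathbf u).
\]

\emph{Step 3: a regular solution.} Suppose that measures $\kappa_b$ live on disjoint intervals. Assigning each letter to an interval shows that each coefficient of $Q_l(\sum\kappa_b)-\sum Q_l(\kappa_b)$ is a sum of products of at least two coefficients of the $Q_{l'}(\kappa_b)$ with $l'<l$.

Choose connected tuples $\mathbf u_b$, with $k_b$ distinct letters, such that the $G(\mathbf u_b)$ form bases of $\mathcal U_2,\dots,\mathcal U_K$. Apply Step 2 to each of them. Take the intervals, including the translates used by $\nabla$, disjoint, and set
\[
\kappa(z)=\sum_b\nabla\bigl(z_b\psi_{b,1}+\psi_{b,2}+\dots+\psi_{b,k_b}\bigr).
\]
Then $\Lambda_4\kappa(z)=0$, and for $2\le l\le K$,
\[
Q_l(\kappa(z))=\bigl(2+2(-4)^l+6^l\bigr)\sum_{b:\,k_b=l}z_bG(\mathbf u_b)+O(|z|^2).
\]
The numerical factor is positive. Let $p_k$ be a projection onto $\mathcal U_k$, and consider the polynomial map
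\[
F=(\Lambda_4,p_2Q_2,\dots,p_KQ_K):\ \M_4\to\Lambda_4\M_4\times\mathcal U_2\times\dots\times\mathcal U_K.
\]
It vanishes at $\kappa_*=\kappa(0)$. By the last expansion and \eqref{onto}, its derivative at $\kappa_*$ is surjective on some finite-dimensional space $\mathcal V$ of kernels containing $\kappa_*$. By homogeneity, the same holds at $\varepsilon\kappa_*$ for every $\varepsilon>0$.

\emph{Step 4: realisation.} Take $\varepsilon$ small and then $J$ large, and let $\kappa_J=(3\iota-\omega_4)/J$. The implicit function theorem gives $\kappa\in\mathcal V$ with $F(\kappa_J+\kappa)=0$ and $\kappa\to\varepsilon\kappa_*$ as $J\to\infty$. By \eqref{range} and induction, $Q_k(\kappa_J+\kappa)=0$ for $k\le K$.

Add $\kappa$ to $\mu_4$ by Lemma~\ref{real}. Now $\Delta_6,\Delta_8,\Delta_{10}$ are $O(\varepsilon)$. By \eqref{onto}, we can cancel $\Lambda_6\Delta_6$, then $\Lambda_8\Delta_8$, then $\Lambda_{10}\Delta_{10}$, using fixed kernels with coefficients $O(\varepsilon)$. No correction changes a lower moment measure. The final density is $1+O(\varepsilon)$ uniformly, hence positive.
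\end{proof}

\subsection{Arbitrary order}\label{sany}
Fix $p$, put $q=3(2p+1)$, and take $X$ from Proposition~\ref{cell} with $K=q$. Concatenate $M$ independent copies of $X$, each compressed to duration $1/M$ and multiplied by $M^{-1/2}$. Denote the resulting splitting and series by $\Gamma_M$, $\Phi_A^M$ and $D_A^M$.

\begin{lemma}\label{small}
If $A\neq\emptyset$ and $\|w\|\le q$, the coefficient of $w$ in $D_A^M$ is at most $CM^{-2|A|}$ in absolute value.
\end{lemma}

\begin{proof}
Write $\delta=\delta_{M^{-1/2}}$. By (F2), $\Phi_A$ is the image of the expected signature of $(t,(X^a)_{a\in A})$ under the algebra homomorphism $e_0\mapsto e_0+\frac12\sum_{b\notin A}e_b^2$. This homomorphism commutes with $\delta$. Chen's identity and independence therefore give $\Phi_A^M=(\delta\Phi_A)^M$. Inclusion--exclusion in \eqref{dec} yields
\[
D_A^M=\sum_{A_1\cup\dots\cup A_M=A}\delta D_{A_1}\cdots\delta D_{A_M}.
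\]
Up to weight $q$, a series $D_{A_i}$ with $A_i\ne\emptyset$ contains only words of weight at least $4|A_i|+2$, because $Q_k(\Delta_4)=0$ for $k\le q$.

Consider a term in which exactly $r$ sets are nonempty; only $r\le q$ matters. The runs of empty sets give factors $e^{sL}$ with $s\le1$, whose coefficients are bounded by $1$. The term thus contributes at most
\[
C\prod_{A_i\ne\emptyset}M^{-2|A_i|-1}\le CM^{-2|A|-r}.
\]
Since $|A|\le q/4$ for a nonzero coefficient, there are at most $CM^r$ such terms.
\end{proof}

We need two observations about a combination $P$ of words of weight at most $q$.

First, if $\|P\|_2=0$, then $P$ vanishes on every splitting; we call such a $P$ \emph{null}. Indeed, by the support theorem \cite{SV}, $P$ vanishes on the signature of $(t,y_t)$ for every smooth $y$, and the signature of a splitting is a limit of such signatures.

Second, $(\EE_aP)(B)=E[P(B)\mid B^b,\ b\ne a]$. This follows by taking conditional expectations in the It\^o equation $dS=SL\,dt+\sum_bSe_b\,dB^b$. The $\EE_a$ are commuting projections, and we obtain the Hoeffding decomposition
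\[
P=\sum_{|A|\le q}P_A,\qquad
P_A=\prod_{a\in A}(1-\EE_a)\prod_{b\notin A}\EE_b\,P,\qquad
\|P\|_2^2=\sum_A\|P_A\|_2^2.
\]
The component $P_A$ uses only letters of $A\cup\{0\}$. It lies in a finite-dimensional space which, up to relabelling, depends only on $|A|$ and $q$. By equivalence of norms,
\begin{equation}\label{coef}
\text{modulo null elements of that space, $P_A$ has coefficients at most }C\|P_A\|_2.
\end{equation}

For $a\in A$ we have $\EE_aP_A=0$. So by (F2) and \eqref{dec}, $E[P_A(\Gamma_M)]$ is the pairing of $P_A$ with $D_A^M$. Also, $P_\emptyset$ takes the constant value $E[P(B)]$. Lemma~\ref{small}, \eqref{coef} and the Cauchy--Schwarz inequality give
\begin{equation}\label{close}
\bigl|E[P(\Gamma_M)]-E[P(B)]\bigr|
\le C\sum_{A\ne\emptyset}M^{-2|A|}\|P_A\|_2
\le C\Bigl(\sum_{k=1}^q\frac{d^k}{M^{4k}}\Bigr)^{1/2}\|P\|_2.
\end{equation}

\begin{proposition}\label{hull}
There are $c_0,C>0$, depending only on $p$, with the following property. Let $b$ be a linear functional on the combinations of words of weight at most $2p+1$, equal to $1$ on the empty word, such that
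\[
|b(P)-E[P(B)]|\le c_0\|P\|_2\qquad\text{for all }P.
\]
Then $b(P)=E[P(\Gamma)]$ for a random splitting $\Gamma$ that takes finitely many values, all of cost at most $Cd^{5/4}$.
\end{proposition}

The choice $b(P)=E[P(B)]$ proves the upper bound in Theorem~\ref{main}(c).

\begin{proof}
For such $P$, the variable $P(B)$ lies in the sum of the Wiener chaoses of order at most $2p+1$. Hypercontractivity \cite[Theorem 5.10]{Jan} gives $\|P(B)\|_{L^6}\le H\|P\|_2$ with $H=5^{p+1/2}$.

Put $c_0=1/(32H^3)$. Choose $M\le Cd^{1/4}$ so that the right side of \eqref{close} is at most $c_0\|P\|_2$. Let $\mathcal S$ be the set of splittings of cost at most $2dMJ+1$. It contains all values of $\Gamma_M$.

Suppose that $P\ge0$ on $\mathcal S$ and $\|P\|_2=1$. Applying \eqref{close} to the shuffle square and cube of $P$ gives
\[
E[P(\Gamma_M)^2]\ge\tfrac12,\qquad E[P(\Gamma_M)^3]\le2H^3.
\]
By positivity and the Cauchy--Schwarz inequality,
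\[
E[P(\Gamma_M)]\ge\frac{E[P(\Gamma_M)^2]^2}{E[P(\Gamma_M)^3]}\ge\frac1{8H^3}=4c_0.
\]
Hence $b(P)\ge2c_0>0$.

If $b$ were outside the convex hull of the evaluations at points of $\mathcal S$, it could be properly separated from that hull \cite[Theorem 11.3]{Roc}. There would be a $P$ with $P\ge0$ on $\mathcal S$ and $b(P)\le0$, and with $b(P)$ and the values on $\mathcal S$ not all zero. Such a $P$ is not null, which contradicts the previous paragraph.
\end{proof}

\subsection{Order 5}
We first solve the order conditions with jumps accumulating geometrically at $0$ and $1$, and then truncate.

Let $\K\subset\M_4$ be the closed subspace of measures whose images under each of $t_{(1)},\dots,t_{(4)}$ vanish. These measures have mass zero. Call $\Sym(\phi_1,\dots,\phi_4)$ \emph{elementary} if the $\phi_r$ are supported in four disjoint intervals and at least two of them have integral zero. Elementary kernels belong to $\K$. Moreover,
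\begin{equation}\label{dense}
\text{a continuous symmetric $F$ annihilating all elementary kernels annihilates $\K$.}
\end{equation}
Indeed, on the convex set $0<t_1<\dots<t_4<1$ we have $\partial_i\partial_jF=0$ for $i\ne j$, in the sense of distributions. Thus $F=\sum_iF_i(t_{(i)})$ on $(0,1)^4$, with each $F_i$ continuous. Therefore the function $t\mapsto F(\eta+(1-2\eta)t)$ annihilates $\K$, and we let $\eta\downarrow0$.

Define two vector-valued bilinear maps:
\begin{itemize}
\item $\beta(\kappa,\kappa')$ lists $\langle w;\kappa,\kappa'\rangle+\langle w;\kappa',\kappa\rangle$ over the words with four $1$'s, four $2$'s and at most one $0$;
\item $\beta'(\kappa,\lambda)$ lists $\langle w;\kappa,\lambda\rangle$ over the words with four $1$'s and six $2$'s.
\end{itemize}
By (F2) and \eqref{dec}, the conditions of order $5$ follow from admissibility and
\begin{equation}\label{five}
\Lambda_l\Delta_l=0\quad(l=4,6,8,10),\qquad\beta(\Delta_4,\Delta_4)=0,\qquad\beta'(\Delta_4,\Delta_6)=0.
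\end{equation}
Let $\mathcal U$ and $\mathcal U'$ be the spans of $\beta(\K,\K)$ and $\beta'(\K,\M_6)$.

\begin{lemma}\label{reg}
On every interval $I$ there lives a kernel $\kappa_*\in\K$ with $\Lambda_4\kappa_*=0$ and $\beta(\kappa_*,\kappa_*)=0$, such that:
\begin{itemize}
\item $\kappa\mapsto(\Lambda_4\kappa,\beta(\kappa_*,\kappa))$ maps the kernels in $\K$ living on $I$ onto $\Lambda_4\K\times\mathcal U$;
\item $\lambda\mapsto(\Lambda_6\lambda,\beta'(\kappa_*,\lambda))$ maps the kernels living on $I$ onto $\Lambda_6\M_6\times\mathcal U'$.
\end{itemize}
\end{lemma}

\begin{proof}
In either argument, each component of $\beta$ or $\beta'$ is the integral of a continuous symmetric function, because the other measure has marginals without atoms. By \eqref{dense} and duality, $\mathcal U$ is spanned by the $\beta(e,e')$ with $e,e'$ elementary. Likewise $\mathcal U'$ is spanned by the $\beta'(e,\lambda)$ with $e$ elementary and $\lambda$ a kernel.

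Push a pair forward by the increasing affine map from $[0,1]$ onto a subinterval. Then $\beta'$ is unchanged and $\beta$ is an affine function of the endpoints. Hence a linear functional vanishing on the values of all pairs living on some interval vanishes on all values. So the pairs living on any given interval already span $\mathcal U$ and $\mathcal U'$. Similarly, \eqref{dense} and the polynomial form of $\Lambda_4$ show that the elementary kernels living on $I$ have images spanning $\Lambda_4\K$.

We use two vanishing properties.
\begin{enumerate}
\item[(i)] If $\kappa,\kappa'\in\K$ live on disjoint intervals, then $\beta(\kappa,\kappa')=0$. The variable of the letter $0$, if present, misses one of the intervals, and the measure living there has mass zero. For the same reason, $\beta'(\kappa,\lambda)=0$ when $\kappa\in\K$ and $\lambda$ live on disjoint intervals.
\item[(ii)] If $e$ is elementary, then $\beta(e,e)=0$. The variable of the letter $0$ misses the interval of some $\phi_r$ with integral zero. The two variables in that interval give the factor $\int_{s<t}\phi_r(s)\phi_r(t)\,ds\,dt=0$.
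\end{enumerate}

Choose pairs $(e_b,e_b')$ whose values form a basis of $\mathcal U$, and further pairs $(e_b,\lambda_b)$ whose values form a basis of $\mathcal U'$. Place different pairs on disjoint subintervals of $I$, with room for their translates, and use the same translations for both members of a pair. Put $\kappa_*=\sum_b\nabla e_b$, the sum being over both families.

Then $\Lambda_4\kappa_*=0$, and $\beta(\kappa_*,\kappa_*)=0$ by (i) and (ii). Since $\sum x_i^2=70$ and $\sum ix_i^2=0$,
\[
\beta(\kappa_*,\nabla e_b')=70\beta(e_b,e_b'),\qquad
\beta'(\kappa_*,\nabla\lambda_b)=70\beta'(e_b,\lambda_b).
\]
Also $\Lambda_4\nabla e_b'=0$ and $\Lambda_6\nabla\lambda_b=0$. The first components of the two maps are onto, by the above and \eqref{onto}, so both maps are onto.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}(b)]
\emph{Step 1: a graded process.} For $j\in\mathbb Z$ put $s_j=1/(1+2^{-j})$ and $I_j=[s_{j-2},s_{j+2}]$. The length $|I_j|$ is comparable to $2^{-|j|}$ and to the lengths of its four cells. Almost every point of $[0,1]$ lies in exactly four of the $I_j$.

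Let $X^{(j)}$ be independent copies of the process of Lemma~\ref{real}, moved affinely to $I_j$ and multiplied by $|I_j|^{1/2}/2$. A moment measure of a sum of independent processes is a sum, over assignments of the variables to the summands, of products of moment measures. Those of $X^{(j)}$ of order $l$ have norm $O(|I_j|^{l/2})$. Hence the moment measures of $\sum_{|j|\le r}X^{(j)}$ converge in norm, at rate $O(2^{-r})$, to limits $\mu_l$.

We have $\mu_2=\omega_2$ and $\|\Delta_l\|=O(1/J)$. Moreover, $\Delta_4$ is the sum of the copies on $I_j$ of $|I_j|^2(3\iota-\omega_4)/(16J)$. Adding a kernel of order $l$ to one summand by Lemma~\ref{real} adds it to $\Delta_l$ and changes nothing of lower order.

\emph{Step 2: moving $\Delta_4$ into $\K$.} Let $F_i$ be the distribution function of the image of $\Delta_4$ under $t_{(i)}$. Each copy of $3\iota-\omega_4$ has mass zero, and its images under the $t_{(i)}$ have bounded densities. Thus on $I_j$,
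\[
|F_i|\le C|I_j|^2/J,\qquad|F_i'|\le C|I_j|/J.
\]
Let $(\chi_j)$ be the piecewise linear partition of unity with $\chi_j$ supported in $[s_{j-1},s_{j+1}]$. Let $u_j^-$ and $u_j^+$ be the uniform probability densities on $[s_{j-2},s_{j-1}]$ and $[s_{j+1},s_{j+2}]$. Put
\[
\psi_{ij}=\frac1{4!}\Sym\bigl(\underbrace{u_j^-,\dots,u_j^-}_{i-1},\,(\chi_jF_i)',\,\underbrace{u_j^+,\dots,u_j^+}_{4-i}\bigr).
\]
The image of $\psi_{ij}$ under $t_{(i)}$ has density $(\chi_jF_i)'$. Its images under the other order statistics vanish, because $(\chi_jF_i)'$ has integral zero.

In the coordinates of Lemma~\ref{real} for $X^{(j)}$, the measure $\psi_{ij}$ is $O(1/J)$ times a product kernel with factors bounded uniformly in $j$ and $J$. For large $J$ we can therefore subtract $\sum_i\psi_{ij}$ from the fourth moment measure of $X^{(j)}$, for every $j$. Now $\Delta_4\in\K$, and still $\|\Delta_l\|=O(1/J)$.

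\emph{Step 3: solving \eqref{five}.} Use Lemma~\ref{reg} with $I=I_0$, and modify only $X^{(0)}$. Take $\varepsilon$ small and then $J$ large.

Apply the implicit function theorem to $\kappa\mapsto(\Lambda_4\kappa,\beta(\kappa,\kappa))$ on $\K$ at $\varepsilon\kappa_*$. It gives a correction, from a fixed finite-dimensional space of kernels, after which
\[
\Delta_4\in\K,\qquad\Lambda_4\Delta_4=0,\qquad\beta(\Delta_4,\Delta_4)=0,
\]
and $\Delta_4\to\varepsilon\kappa_*$ as $J\to\infty$. At this point $\Delta_6=O(\varepsilon)$.

The map $\lambda\mapsto(\Lambda_6\lambda,\beta'(\Delta_4/\varepsilon,\lambda))$ takes values in $\Lambda_6\M_6\times\mathcal U'$ and is close to the second map of Lemma~\ref{reg}. On a fixed finite-dimensional space of kernels it thus has a right inverse bounded independently of $\varepsilon$. A correction of size $O(\varepsilon)$ gives $\Lambda_6\Delta_6=0$ and $\beta'(\Delta_4,\Delta_6)=0$. Finally, correct $\Delta_8$ and $\Delta_{10}$ using \eqref{onto}. The density is positive for small $\varepsilon$, and \eqref{five} holds.

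\emph{Step 4: truncation.} Let $\Gamma'$ be the splitting defined by $\sum_{|j|\le r}X^{(j)}$. It costs at most $Cd(r+1)$. The functional $\rho(P)=E[P(\Gamma')]-E[P(B)]$ is $O(2^{-r})$ on each word of weight at most $11$, uniformly in $d$, and it vanishes on null elements. The Hoeffding decomposition and \eqref{coef} give
\[
|\rho(P)|\le C2^{-r}d^6\|P\|_2.
\]
For a suitable $r\le C\log d$, Proposition~\ref{hull} applies with $p=5$ to
\[
b(P)=E[P(B)]-(d-1)\rho(P),
\]
and yields a splitting $\Gamma''$. Use $\Gamma'$ with probability $1-1/d$ and $\Gamma''$ otherwise. The mixture has order $5$, and its mean cost is at most $Cd\log d+Cd^{1/4}$.
\end{proof}

\section{Lower Bounds}
\subsection{End of the proof of Theorem~\ref{main}}
Given a splitting, let $x^a_t$ be the sum of the $a_j$ over the flows of $V_a$ performed before the accumulated drift time exceeds $t$.

Consider a polynomial in $t-s$ and the increments $x^a_t-x^a_s$, of weight at most $q$, where $t-s$ has weight $2$. By the shuffle identity it is a combination of signature coefficients over $[s,t]$, with words $u$ of weight at most $q$. Its integral over $s<t$ is the same combination of the $S_{0u0}$, so it has weight at most $q+4$. If $s=0$ is fixed, the integral over $t$ involves the words $u0$ and has weight at most $q+2$. The same identities hold for $B$.

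Let $\Gamma$ have order $p$ and finite mean cost.

\medskip\noindent\emph{The case $p\ge2$.} We have $E[(x_1^a)^2]=1$ and $E[(x_1^a)^4]=3$. Hence $x^a_1\ne0$ with probability at least $1/3$, and $E|\Gamma|\ge d/3$.

\medskip\noindent\emph{The case $p\ge5$.} Put $y_k(t)=d^{-1}\sum_a(x_t^a)^k$, and
\[
R=\int_0^1\Bigl[(y_2(t)-t)^2+(y_4(t)-3t^2)^2\Bigr]dt.
\]
This has weight at most $10$, so $E[R]$ equals its Brownian value, which is at most $C_1/d$. With probability at least $1/2$ we have $R\le2C_1/d$. We work on this event.

Let $u=16^{-j}$, with $j\ge1$ and $u^5\ge8C_1/d$. There is a $t_j\in[u,2u]$ at which the integrand is at most $u^4/4$. Then
\[
t_j/2\le y_2(t_j)\le2t_j,\qquad y_4(t_j)\le4t_j^2.
\]
For two consecutive such times we have $t_{j+1}\le t_j/8$. Let $\alpha$ be the proportion of the coordinates that move between them. The Cauchy--Schwarz inequality gives
\[
t_j/2\le y_2(t_j)\le y_2(t_{j+1})+\sqrt{\alpha\,y_4(t_j)}\le t_j/4+2t_j\sqrt\alpha.
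\]
So $\alpha\ge1/64$. There are at least $c\log d-C$ such disjoint time intervals. Together with $E|\Gamma|\ge d/3$, this gives $E|\Gamma|\ge c\,d\log d$.

\medskip\noindent\emph{The case $p\ge4m+2$, $m\ge1$.} Let $H_4(x,\tau)=x^4-6\tau x^2+3\tau^2$, and put
\[
F(s,t)=\sum_{a=1}^dH_4(x_t^a-x_s^a,\,t-s),\qquad R=\iint_{s<t}F(s,t)^{2m}\,ds\,dt.
\]
The weight of $R$ is $8m+4\le2p$. For Brownian motion, $F(s,t)$ is a sum of $d$ independent centred variables with bounded moments. Therefore $E[R]\le Cd^m$.

Put $\ell=\lceil24E|\Gamma|/d\rceil$, and divide $[0,1]$ into $\ell$ equal intervals. With probability at least $1/2$ we have $|\Gamma|\le d\ell/12$. In that event, at least $\ell/2$ of the open intervals contain at most $d/6$ flows of $V_1,\dots,V_d$.

Now $H_4(0,\tau)=3\tau^2$, and $H_4(x,\tau)\ge-6\tau^2$ for all $x$. For $s<t$ in one of these intervals, it follows that
\[
F(s,t)\ge\Bigl(3\cdot\frac{5d}6-6\cdot\frac d6\Bigr)(t-s)^2=\frac{3d}2(t-s)^2.
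\]
Integrating gives $E[R]\ge c\,d^{2m}\ell^{-4m-1}$, and hence $\ell\ge c\,d^{m/(4m+1)}$. Since $E|\Gamma|\ge d/3$, we have $\ell\le27E|\Gamma|/d$. Thus
\[
E|\Gamma|\ge c\,d^{1+m/(4m+1)}=c\,d^{\,5/4-1/(16m+4)}.
\]
This completes the proof of Theorem~\ref{main}.\qed

\subsection{A remark on piecewise linear cubature}
The same idea disproves the part of the conjecture in \cite[\S4.2]{HLO} that concerns the number of time partitions, for every degree from $6$ on.

\begin{proposition}
Let $(t,x_t)_{t\in[0,1]}$ be a random piecewise linear path in $\R^{1+d}$, with $x_0=0$ and at most $\ell$ pieces. If its expected signature equals $e^L$ up to weight $6$, then $\ell\ge c\,d^{1/4}$.
\end{proposition}

\begin{proof}
The integral $\int_0^1(|x_t|^2/d-t)^2dt$ has weight at most $6$, so its expectation is $2/(3d)$. On a piece of length $\lambda$, the function $|x_t|^2/d-t$ agrees with a polynomial of degree at most $2$ whose value at $t=-1$ is at least $1$. Rescaling the piece and using equivalence of norms on such polynomials, we see that the piece contributes at least $c\lambda^5$. Finally, $\sum\lambda^5\ge\ell^{-4}$.
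\end{proof}

\section{Example: the Algorithm of Order 3}
\subsection{Proof of Theorem~\ref{three}}
The algorithm is $\Gamma(X)$, where $X$ has jumps $\xi_1=(Z+Z')/2$ and $\xi_2=(Z-Z')/2$ at the times $U/2$ and $(1+U)/2$. Since $E[e^{-Z^2}]=3^{-1/2}$ and $E[Z^2e^{-Z^2}]=3^{-3/2}$, we have
\[
E[Z'^2]=1,\qquad E[Z'^4]=3,\qquad E[Z^2Z'^2]=\tfrac13.
\]
Given $Z$, the law of $Z'$ is symmetric. It follows that
\[
E[\xi_i^2]=E[\xi_i^4]=\tfrac12,\qquad
E[\xi_1\xi_2]=E[\xi_1^3\xi_2]=E[\xi_1\xi_2^3]=0,\qquad
E[\xi_1^2\xi_2^2]=\tfrac13.
\]
In particular $\mu_2=\omega_2$, and $X$ is admissible.

By \eqref{dec} and (F2), only words in $0,1$ of weight at most $6$ with at least four ones remain to be checked. The words $1111$ and $111111$ are correct because $X_1=Z$. The other five require
\[
\int_0^1E\bigl[X_t^j(X_1-X_t)^{4-j}\bigr]dt=1,\ 0,\ \tfrac16,\ 0,\ 1\qquad(j=0,\dots,4).
\]
The gap between the jumps has length $1/2$, and each outer gap has mean length $1/4$. For $j=1,2,3$ the integral is $\frac12E[\xi_1^j\xi_2^{4-j}]$, which has the required value. For $j=0,4$ it is $\frac12\cdot\frac12+\frac14\cdot3=1$.\qed

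\subsection{Implementation}
One step needs $d$ normal variables, $2d$ uniform variables, and one sorting of the $U_i$, which serves for both halves of the step. The flows are the same as in \cite{NV}, so closed forms available there can be reused. Any set preserved by the forward flow of $V_0$ and by the flows of $V_1,\dots,V_d$ is also preserved by all the algorithms of this paper.

\end{document}
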